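\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\size}{\mathcal S}
\newcommand{\pr}{\mathbf P}
\newcommand{\ev}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bT}{\mathbf T}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eps}{\varepsilon}

\title{The law of Brownian beads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
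\maketitle

\begin{abstract}\noindent
Vir\'ag showed that the beads of a half-plane Brownian excursion form a Poisson process after conformal shifts. We identify the intensity measure of their outlines as an explicit pair of SLE curves, and we find in closed form the joint law of capacity and horizontal position at the cutpoints. Both results hold for a two-parameter family that contains every chordal restriction measure with beads, as well as Dub\'edat's decomposition of SLE. We also prove Vir\'ag's conjecture that a Brownian bead conditioned to be large converges to a path with restriction exponent $2$. The probability of having no cuttime in $(1,t)$ is shown to be asymptotic to $c/\sqrt t$.
\end{abstract}

\section{Introduction}

Conformal invariance turns the cutpoints of planar Brownian motion into renewal points. This paper computes the law of the resulting renewal structure.

Let $B$ be the Brownian excursion from $0$ to $\infty$ in the upper half plane $\HH$, and write $\BE$ for its law. A {\bf cuttime} is a time at which the past and the future are disjoint, and a {\bf bead} is the piece between two successive cuttimes. At a cuttime, let $g(z)=z+a/z+\cdots$ map the unbounded component of the complement of the past onto $\HH$. Thus $a$ is the half-plane capacity of the past. If $W$ is the image of the cutpoint, then $g-W$ is the {\bf conformal shift}.

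\citet{virag} proved that the shifted beads, indexed by a local time $\lambda$, form a Poisson point process, and that $a(\lambda)$ is a stable subordinator of index $1/2$. His theorem does not identify the intensity measure $\BB$. He asked for the joint law of $a$ and $W$, and conjectured that a bead conditioned to be infinite has restriction exponent $2$. \citet{dubedat} proved a similar decomposition for $\SLE_{\kappa'}(\kappa'-4,\kappa'-4)$, $4<\kappa'<8$, with index $2-\kappa'/4$. He left open the same joint law, together with the problem of a Schramm--Loewner description of the bead measure.

We treat both cases within a larger family. Fix $\kappa\in(0,4)$ and $\alpha\in(0,1)$, and put
$$
w=\kappa(1-\alpha)/2,\qquad w^*=\kappa(1+\alpha)/2 .
$$
Let $\eta_1$ be an $\SLE_\kappa(w)$ from $0$ to $\infty$ with force point $0^+$. Given $\eta_1$, let $\eta_2$ be an $\SLE_\kappa(w-2)$ with force point $0^-$ in the domain to the right of $\eta_1$. The two curves touch, and we call their common points {\bf contacts}. Beads, shifts, $a$ and $W$ are defined at contacts as they were at cutpoints. The following sets have left and right boundaries of this form.
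\begin{itemize}
\item The chordal restriction sample of exponent $h\in(5/8,35/24)$, with $\kappa=8/3$ and $\alpha=3-\frac12\sqrt{1+24h}$; see \citet{lsw}, \citet[Section 5.2]{werner} and \citet{wu}. These are all the exponents with beads: $h=5/8$ gives a simple curve, and for $h\ge35/24$ there are no cutpoints.
\item The excursion $B$. This is the case $h=1$, so $\kappa=8/3$, $\alpha=1/2$ and $w^*=2$.
\item Dub\'edat's process, with $\kappa=16/\kappa'$ and $\alpha=2-\kappa'/4$. This follows from duality and reversibility \citep{ms1,ms3}.
\end{itemize}

\begin{theorem}\label{t.ppp}
There is a local time $\lambda$ on the contacts for which the shifted beads form a Poisson point process. Its intensity is a constant multiple of the following measure $\mm$ on pairs $(\beta_1,\beta_2)$.
\begin{enumerate}
\item[(i)] Choose $T$ from Lebesgue measure on $(0,\infty)$. Let $\beta_2$ be an $\SLE_\kappa(w^*)$ with force point $0^-$, run up to time $T$. Let $x<y$ be the images of $0^-$ and of the tip under its Loewner map $g_T$. Weight by $(y-x)^{-2-2\alpha}$.
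\item[(ii)] Let $g_T(\beta_1)$ be an $\SLE_\kappa(w^*-2,-6)$ from $x$ with force points $x^+$ and $y$, run until it reaches $y$.
\end{enumerate}
\end{theorem}

The next theorem answers the question of Vir\'ag and Dub\'edat about the joint law.

\begin{theorem}\label{t.law}
The process $(a(\lambda),W(\lambda))$ is a L\'evy process. With a suitable normalization of the local time, $\ev e^{-qa(\lambda)+i\theta W(\lambda)}=e^{-\lambda\Psi(q,\theta)}$ for all $q>0$ and $\theta\in\RR$, where
\begin{equation}\label{psi}
\Psi(q,\theta)=q^\alpha\left|\frac{\Gamma(b+\alpha)}{\Gamma(b)}\right|^2,
\qquad b=\frac{1-\alpha}2+\frac2\kappa+\frac{i\theta}{\sqrt{\kappa q}} .
\end{equation}
In particular, $a(\lambda)$ is a stable subordinator of index $\alpha$.
\end{theorem}

\begin{corollary}\label{c.bm}
The outline of a Brownian bead under $\BB$ is a constant multiple of $\mm$ with $\kappa=8/3$, $\alpha=1/2$. At the cutpoints of $B$, up to a constant factor,
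$$
\Psi(q,\theta)=\frac{2q+3\theta^2}{\theta}\,\tanh\Big(\pi\theta\sqrt{\tfrac3{8q}}\Big).
$$
\end{corollary}

Our last two results concern the Brownian path itself, and their proofs do not use SLE. A {\bf hull} is a compact set $A\subset\overline\HH\setminus\{0\}$ with $A\cup\RR$ and $\HH\setminus A$ connected. Let $\Phi_A$ map $\HH\setminus A$ conformally onto $\HH$, with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at infinity. Conformal images of Brownian paths carry the usual time change. By the {\bf size} $\size$ of a path we mean any one of its maximal modulus, its maximal imaginary part, and the square root of its duration. The following proves Vir\'ag's conjecture in all three of its forms.

\begin{theorem}\label{t.inf}
As $r\to\infty$, the law $\BB(\,\cdot\mid\size>r)$ converges to a scale-invariant law $\BB^\infty$ on paths from $0$ to $\infty$ without cuttimes. The limit does not depend on the choice of $\size$, and the convergence is in total variation for the path stopped on leaving any fixed disk. Under $\BB^\infty$ the path avoids a hull $A$ with probability $\Phi_A'(0)^2$, and given this event its image under $\Phi_A$ has law $\BB^\infty$.
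\end{theorem}

The same proof sharpens Vir\'ag's estimate $t^{-1/2+o(1)}$ for the following probability.

\begin{theorem}\label{t.sharp}
For some $c\in(0,\infty)$, $\pr(B\text{ has no cuttime in }(1,t))\sim c/\sqrt t$ as $t\to\infty$.
\end{theorem}

The renewal argument that we use is that of \citet{ito} and \citet{virag}. To compute, we grow the two boundary curves separately and use martingales with two time parameters. This method comes from the commutation relations of \citet{commute} and from the work of Zhan; see \citet{zhan}. The differential equations that appear are those of the confluent hypergeometric function of a $2\times2$ matrix, and our smooth solution is an integral version of a series of the kind found by \citet{muirhead}. Formula \eqref{psi} was suggested by the projection formula of \citet{ff} for Virasoro singular vectors, taken at a fractional level. Corollary \ref{c.bm} resembles the formula of \citet{by} for principal values of Brownian local time.

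Other Poisson decompositions of these sets are known. \citet{adc} cut restriction samples of exponent less than $1$ along horizontal lines. \citet{dms} treat the regions between two flow lines as quantum surfaces, and the passage from $w$ to $w^*$ is familiar in that setting. An analogue of Theorem \ref{t.inf} for the hull of an $\SLE_{8/3}$ bubble is due to \citet{bjv}.

Section \ref{s.pair} gives a strong Markov property for the pair, and Section \ref{s.local} deduces the Poisson decomposition. Theorem \ref{t.law} is proved in Section \ref{s.law}, and the intensity is identified in Section \ref{s.measure}. We return to Brownian motion in Section \ref{s.bm}, and prove Theorems \ref{t.inf} and \ref{t.sharp} in Section \ref{s.inf}.

\section{Properties of the pair}\label{s.pair}

SLE curves are parameterized so that their half-plane capacity at time $u$ is $2u$. For $x\le o\le y$, an $\SLE_\kappa(\rho_1,\rho_2)$ from $x$ with force points $o,y$ is the Loewner chain whose driving function $X$ solves
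\begin{equation}\label{sde}
dX=\sqrt\kappa\,d\mathcal B+\Big(\frac{\rho_1}{X-O}+\frac{\rho_2}{X-Y}\Big)du,\quad
dO=\frac{2\,du}{O-X},\quad dY=\frac{2\,du}{Y-X},
\end{equation}
where $\mathcal B$ is a real Brownian motion. In this section $w$ may be any positive number. We use the following result of \citet[Theorems 1.1, 1.3, 1.5 and Section 7]{ms1}; compare \citet[Section 4.1]{zhan}.

\begin{fact}\label{f.pair}
For $x\le o\le y$ there is a law $\pr^w_{x,o,y}$ on pairs of simple non-crossing curves $\eta_1,\eta_2$ from $x$ and $y$ to $\infty$ with these properties. The curve $\eta_1$ is an $\SLE_\kappa(w-2,2)$ with force points $o,y$. Given $\eta_1$, the curve $\eta_2$ is an $\SLE_\kappa(w-2)$ in the unbounded domain to the right of $\eta_1$, with a force point on its left at $\max(\{o\}\cup(\eta_1\cap\RR))$. The mirror statements, with $\eta_2$ drawn first, also hold.
\end{fact}

These curves are the flow lines of $\mathfrak h$ and $\mathfrak h-w\pi/\sqrt\kappa$, where $\mathfrak h$ is a free field with boundary values $\frac\pi{\sqrt\kappa}(-1,1,w-1,w+1)$ on the four intervals. The pair of the introduction has law $\pr^w=\pr^w_{0,0,0}$.

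Consider two simple non-crossing curves in $\HH$ from $0$ that visit their common points in the same order. Times are pairs $\bt=(s,t)$, and both $\le$ and $<$ are meant in each coordinate. Let $\FF_\bt$ be generated by $\eta_1[0,s]$ and $\eta_2[0,t]$. Let $g_\bt(z)=z+a_\bt/z+\cdots$ map the unbounded component of the complement of these arcs onto $\HH$, so that $2\max(s,t)\le a_\bt\le2s+2t$. Let
$$X_\bt\le O_\bt\le Y_\bt$$
be the images of $\eta_1(s)$, of the last common point of the two arcs, and of $\eta_2(t)$. All four quantities are continuous in $\bt$. Indeed, they are expressed by harmonic measure from infinity, and increasing $\bt$ affects only the Brownian paths that hit the added arcs, which the Beurling estimate controls.

Say that the pair is {\bf $w$-Markov} at $\bt$ if, given $\FF_\bt$, the image of the remaining curves under $g_\bt$ has law $\pr^w_{X_\bt,O_\bt,Y_\bt}$. Under $\pr^w$ this holds at every fixed $\bt$: grow $\eta_1$ using the first description in Fact \ref{f.pair}, and then $\eta_2$ using the second. So along a horizontal line in the $\bt$-plane, with the clock $u=a/2$, the triple solves \eqref{sde} with $(\rho_1,\rho_2)=(w-2,2)$. Along a vertical line the same holds with $X$ and $Y$ exchanged. Hence $O$ increases in $s$ and decreases in $t$, and along either kind of line
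\begin{equation}\label{V}
V=X+Y+(w/2-1)O\qquad\text{satisfies}\qquad dV=\sqrt\kappa\,d\mathcal B .
\end{equation}

The radius of an $\SLE_\kappa(w)$ at a fixed time has Gaussian tails, since the maximum of its driving function does. Therefore
\begin{equation}\label{mom}
\sup_{\bt'\le\bt}\big(|X_{\bt'}|+|Y_{\bt'}|\big)\quad\text{has all exponential moments.}
\end{equation}

A {\bf stopping point} is a finite random time $\tau$ with $\{\tau<\bt\}\in\FF_\bt$ for all $\bt$. The $\sigma$-field $\FF_\tau$ consists of the events $E$ with $E\cap\{\tau<\bt\}\in\FF_\bt$ for all $\bt$.

\begin{lemma}[Strong Markov property]\label{l.markov}
Suppose that a pair is $w$-Markov at every fixed $\bt>0$. Let $\tau$ be a stopping point at which $X<O<Y$ or $X=O=Y$. Then the pair is $w$-Markov at $\tau$. In particular, taking $\tau=0$, its law is $\pr^w$.
\end{lemma}

\begin{proof}
Round both coordinates of $\tau$ strictly up to multiples of $2^{-n}$, and call the result $\tau_n$. Summing over its values shows that the pair is $w$-Markov at $\tau_n$. By the continuity of $X$ and $a$, the driving function of $g_{\tau_n}(\eta_1)$ converges locally uniformly to that of $g_\tau(\eta_1)$.

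To identify the conditional law of the latter, we check that the law of the driving function of $\SLE_\kappa(w-2,2)$ is continuous at the starting triples in question. Near a triple with $x<o<y$ this is standard: $Y-X$ never vanishes, so Girsanov's theorem reduces the claim to $\SLE_\kappa(w-2)$, which is driven by a Bessel process. Now suppose that $|x|,|o|,|y|\le\eps$. Since $Y-O$ is nonincreasing, \eqref{V} shows that $L=Y-X$ satisfies
\begin{equation}\label{L}
L_u=-\sqrt\kappa\,\mathcal B_u+(w+2)\int_0^u\frac{du'}{L_{u'}}+e_u,\qquad |e_u|\le C\eps .
\end{equation}
The drift is decreasing in $L$, so $L$ stays within $2C\eps$ of the Bessel solution with $e=0$. By \eqref{V} again, $X$ converges uniformly as $\eps\to0$ to the driving function of $\SLE_\kappa(w)$, as required.

Finally, given $\FF_{\tau_n}$ and all of $\eta_1$, the rest of $\eta_2$ is an $\SLE_\kappa(w-2)$ in the Jordan domain to the right of $\eta_1$, with force point at its last contact so far. This statement passes to the limit by the Feller property of Bessel processes.
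\end{proof}

\section{Contacts and their local time}\label{s.local}

From now on $w=\kappa(1-\alpha)/2$, $\pr=\pr^w$ and $k=4/\kappa$. We identify a contact with the time $(s,t)$ for which $\eta_1(s)=\eta_2(t)$. Contacts are totally ordered, and at a contact $X=O=Y=W$. Given $\eta_1$, they correspond to the zeros of a Bessel process of dimension $1+2w/\kappa=2-\alpha$. So the set $\mathcal R$ of their capacities is closed, unbounded, perfect and nowhere dense.

The infimum of the contacts whose capacity exceeds a given number is a stopping point. By Lemma \ref{l.markov} and the additivity of capacity, $\mathcal R$ is regenerative. Its law is also scale invariant. By \citet{kingman}, such a set is the closed range of a stable subordinator $a(\lambda)$ of some index $\alpha'\in(0,1)$. The local time $\lambda$ is obtained by counting the small gaps of $\mathcal R$.

Let $\sigma(\lambda)$ be the contact with capacity $a(\lambda)$. It is the infimum of the contacts with local time greater than $\lambda$, so it is a stopping point. By Lemma \ref{l.markov}, the shifted future at $\sigma(\lambda)$ has law $\pr$ and is independent of $\FF_{\sigma(\lambda)}$. The point process of shifted beads thus has stationary independent increments, and it is Poisson \citep{ito}. We write $\nn$ for its intensity.

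For the same reason $(a(\lambda),W(\lambda))$ is a L\'evy process in the filtration $\FF_{\sigma(\lambda)}$. By scaling, its exponent satisfies
\begin{equation}\label{scal}
\Psi(\eps^2q,\eps\theta)=\eps^{2\alpha'}\Psi(q,\theta).
\end{equation}

\section{The joint law of capacity and position}\label{s.law}

We construct two martingales. One passes smoothly through the contacts, the other vanishes there, and their difference is negligible at large times.

In terms of modified Bessel functions, set
$$
J_\pm(x)=x^{\alpha/2}I_{\mp\alpha}(2\sqrt x).
$$
Both functions solve $xJ''+(1-\alpha)J'=J$. The functions $J_+(x)$ and $x^{-\alpha}J_-(x)$ are entire, with values $1/\Gamma(1-\alpha)$ and $1/\Gamma(1+\alpha)$ at $0$. The difference $J_+-J_-$ is a positive multiple of $x^{\alpha/2}K_\alpha(2\sqrt x)$, so it is positive and bounded on $[0,\infty)$.

Fix $q>0$ and $\theta\in\RR$. Let $b$ be as in \eqref{psi}, so that $b+\bar b=1-\alpha+k$. Put $m=4\sqrt{q/\kappa}$ and
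$$
x_1=m(X-O),\quad x_2=m(Y-O),\quad v=x_1+x_2,\quad p=-x_1x_2\ge0 .
$$
Define
\begin{align*}
G^\pm(v,p)&=\int_0^1e^{v\xi}\,\xi^{b-1}(1-\xi)^{\bar b-1}J_\pm\big(p\,\xi(1-\xi)\big)\,d\xi,\\
M^\pm&=e^{-qa+i\theta O-v/2}\,G^\pm(v,p).
\end{align*}
Let $\chi_\bt$ be the indicator that every contact that is $\le\bt$ is also $\le(1,1)$.

\begin{lemma}\label{l.mart}
The process $M^+_\bt$ is a martingale. For $\bt\ge(1,1)$, so is $\chi_\bt M^-_\bt$.
\end{lemma}

\begin{proof}
It suffices to check this along horizontal and vertical lines, and by symmetry only along horizontal ones. Regard $G=G^\pm$ as a function of $x_1,x_2$. By It\^o's formula and \eqref{sde}, the drift of $M^\pm$ vanishes if
\begin{equation}\label{pde}
x_1G_{11}+(1-\alpha-x_1)G_1+k\,\frac{x_1G_1-x_2G_2}{x_1-x_2}-bG=0 .
\end{equation}
Here we used $2w/\kappa=1-\alpha$, $m^2=4kq$ and $\Im b=k\theta/m$. In the variables $v,p$ the left side of \eqref{pde} is
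\begin{multline*}
\big[vG_{vv}+2pG_{vp}+(b+\bar b-v)G_v-pG_p-bG\big]\\
-x_2\big[G_{vv}-G_v+pG_{pp}+(1-\alpha)G_p\big].
\end{multline*}
The second bracket vanishes under the integral sign, by the equation for $J_\pm$. Since $\Re b>0$, the first bracket equals
$$
-\int_0^1\frac{\partial}{\partial\xi}\Big[e^{v\xi}\xi^b(1-\xi)^{\bar b}J_\pm\big(p\,\xi(1-\xi)\big)\Big]d\xi=0 .
$$
As $G^+$ is entire, $M^+$ is a local martingale.

For $\chi M^-$, start from a time with $\chi=1$. If $X<O<Y$, the next contact along the line occurs when $X$ meets $O$. There $M^-=0$, so $\chi M^-$ is just $M^-$ stopped at that time. If $O=Y$, this equality persists along the line and $M^-$ stays $0$. If $X=O<Y$, then $M^-=0$, and new contacts occur immediately because $w<\kappa/2$. So $\chi M^-$ stays $0$ in this case too.

Finally, $|M^\pm|\le Ce^{C(Y-X)}$, so by \eqref{mom} both local martingales are martingales.
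\end{proof}

\begin{lemma}\label{l.rem}
Let $D=\chi\,(M^+-M^-)$. Then $\ev|D_{t,t}|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $J_+>J_-$, replacing $\theta$ by $0$ can only increase $|D|$. So let $\theta=0$. By Lemma \ref{l.mart}, $D$ is then a nonnegative supermartingale, and it suffices to show that $\inf_\bt\ev D_\bt=0$.

By \eqref{V} and \eqref{mom}, $Q=e^{-qa}\cosh(mV/2)$ is a martingale. Since $J_+-J_-$ is bounded, dominated convergence shows that
$$e^{-v/2}(G^+-G^-)/\cosh(v/2)\to0\qquad\text{as }|v|\to\infty,$$
uniformly in $p$. Also $v=mV-m(1+w/2)O$. So for every $\eps>0$,
\begin{equation}\label{diff}
M^+-M^-\le C_\eps e^{-qa}+\eps\,e^{C|O|}Q .
\end{equation}

We use this bound at a time where $O$ is small. Fix $t\ge1$ and let
$$S=\inf\{s\ge1:O_{s,t}\ge0\},$$
an ordinary stopping time along the horizontal line. By the monotonicity of $O$, we have $|O_{S,t}|\le|O_{1,1}|$ on $\{S\le n\}$, and $|O_{n,t}|\le|O_{1,t}|$ on $\{S>n\}$. Stop at $S\wedge n$, and apply \eqref{diff} with $\eps$ on the first event and with $\eps'$ on the second. This gives
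$$
\ev D_{n,t}\le C_\eps e^{-2qt}+\eps\,\ev\big[e^{C|O_{1,1}|}Q_{1,1}\big]
+C_{\eps'}e^{-2qn}+\eps'\,\ev\big[e^{C|O_{1,t}|}Q_{1,t}\big].
$$
The expectations are finite by \eqref{mom}. Let $n\to\infty$, $\eps'\to0$, $t\to\infty$ and $\eps\to0$, in this order.
\end{proof}

Write
$$N=(O-X)^\alpha(Y-O)^\alpha .$$

\begin{proof}[Proof of Theorem \ref{t.law}]
Let $\zeta=\inf\{\lambda:\sigma(\lambda)\not\le(1,1)\}$. Then $\zeta>0$, and $\ev\zeta<\infty$ because $a(\lambda)\le4$ for $\lambda<\zeta$. The contact $\sigma=\sigma(\zeta)$ is a stopping point, and $\{\sigma\le\bt\}=\{\chi_\bt=0\}$ for $\bt>(1,1)$. Dyadic approximation, continuity and \eqref{mom} give $\ev[M^+_\bt;\sigma\le\bt]=\ev[M^+_\sigma;\sigma\le\bt]$ for fixed $\bt$. Hence by Lemma \ref{l.mart},
$$
M^+_0=\ev[M^+_\sigma;\,\sigma\le\bt]+\ev M^-_{1,1}+\ev D_\bt .
$$
At the contact $\sigma$ we have $M^+_\sigma=M^+_0e^{-qa(\zeta)+i\theta W(\zeta)}$. Lemma \ref{l.rem} and Dynkin's formula now yield
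\begin{equation}\label{key}
\frac{\ev M^-_{1,1}}{M^+_0}=1-\ev e^{-qa(\zeta)+i\theta W(\zeta)}
=\Psi(q,\theta)\,\ev\int_0^\zeta e^{-qa(\lambda)+i\theta W(\lambda)}d\lambda .
\end{equation}
The case $\theta=0$ shows that $\ev N_{1,1}>0$.

Replace $(q,\theta)$ by $(\eps^2q,\eps\theta)$, which leaves $b$ unchanged, and let $\eps\to0$. By \eqref{scal}, the right side of \eqref{key} is asymptotic to $\eps^{2\alpha'}\Psi(q,\theta)\ev\zeta$. By dominated convergence, the left side is asymptotic to
$$
(\eps m)^{2\alpha}\,\ev N_{1,1}\,
\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,
\frac{\mathrm{Beta}(b+\alpha,\bar b+\alpha)}{\mathrm{Beta}(b,\bar b)} .
$$
So $\alpha'=\alpha$. Since $b+\bar b$ does not depend on $(q,\theta)$, we obtain \eqref{psi} up to a positive constant factor.
\end{proof}

\section{The bead measure}\label{s.measure}

Write $\pr^*$ for the laws with parameter $w^*$. Under them the curves meet neither each other nor $\RR$ after time $0$, because $w^*>\kappa/2$. We need two changes of measure of the type described by \citet{sw}. Both follow from It\^o's formula for \eqref{sde} and Girsanov's theorem.
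\begin{enumerate}
\item[(G1)] Under $\pr_{x,o,y}$ with $x<o<y$, when either curve grows, $N$ is a local martingale until it vanishes. Weighting by $N/N_0$, stopped at that time, gives $\pr^*_{x,o,y}$.
\item[(G2)] Let $H=(Y-X)^{-2k}(Y-O)^{2k-2\alpha-2}$. For an $\SLE_\kappa(w^*-2,2)$ with Loewner maps $g_u$, the process $g_u'(y)^2H_u/H_0$ is a local martingale. Weighting by it gives $\SLE_\kappa(w^*-2,-6)$, up to the time at which $X$ meets $Y$.
\end{enumerate}

For $x<o<y$, let $\pi(x,o,y)$ be the $\pr_{x,o,y}$-probability that neither curve returns to $\RR$. We write $\pi_\bt=\pi(X_\bt,O_\bt,Y_\bt)$.

\begin{lemma}\label{l.pi}
There is a constant $c_0>0$ such that, when only $\eta_2$ is grown,
$$
\pi(x,o,y)=c_0\,N_0\,\ev^*_{x,o,y}\int_0^\infty H_u\,du .
$$
\end{lemma}

\begin{proof}
Put $L=Y-X$, $r=(O-X)/L$, $e_1(r)=r^{\alpha-1}(1-r)^{2k-\alpha-1}$ and $e_2(r)=e_1(1-r)$. Under $\pr_{x,o,y}$, when $\eta_1$ or $\eta_2$ grows, the drift of $f(r)$ is respectively
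$$
\frac{\kappa(1-r)^2}{2L^2}\,e_1\Big(\frac{f'}{e_1}\Big)'
\qquad\text{or}\qquad
\frac{\kappa r^2}{2L^2}\,e_2\Big(\frac{f'}{e_2}\Big)' .
$$
Grow $\eta_1$. It returns to $\RR$ exactly when $r$ hits $0$. If it never does, then $\limsup r=1$, because $Y-O$ is nonincreasing and $L$ is unbounded by \eqref{L}. So $\eta_1$ does not return with probability $c\int_0^re_1$, where $1/c=\int_0^1e_1$. By symmetry $\eta_2$ does return with probability $c\int_0^re_2$. The curves cannot both return, since $\eta_1$ would land in $(o,y)$ and $\eta_2$ in $(x,o)$, and they would cross. Therefore
$$\pi=c\int_0^r(e_1-e_2).$$

Now grow $\eta_2$ until its return time $\tau\le\infty$. The drift of $\pi$ is
$$
-c\,\kappa(k-\alpha)L^{-2}r^\alpha(1-r)^{2k-\alpha-2}=-c_0NH,
$$
and $c_0>0$ since $k>1$. So $\pi$ is a bounded supermartingale. It vanishes at $r=0$ and at $r=1$, so its limit at $\tau$ is $0$. Thus $\pi(x,o,y)=c_0\ev_{x,o,y}\int_0^\tau NH\,du$, and (G1) finishes the proof.
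\end{proof}

Parameterize each side of a shifted bead by its own capacity, and let $\bT$ be the pair of lifetimes.

\begin{lemma}\label{l.entr}
There is a constant $c_1\in(0,\infty)$ such that for all $\bt>0$ and all $\FF_\bt$-measurable $\Xi\ge0$,
$$
\nn[\Xi;\,\bT>\bt]=c_1\,\ev^*[\Xi\,\pi_\bt/N_\bt].
$$
\end{lemma}

\begin{proof}
The number $\Lambda=\nn(\bT\not\le\bt)$ is positive and finite, by comparison with the capacity of the bead. Under $\pr$, take the first bead with $\bT\not\le\bt$, and shift the entire future from its starting contact. Let $\tau$ be the time of the original pair at which the shifted pair reaches time $\bt$. Then $\tau$ is a stopping point with $X_\tau<O_\tau<Y_\tau$. The bead has $\bT>\bt$ exactly when the images under $g_\tau$ of the remaining curves do not return to $\RR$. Lemma \ref{l.markov} therefore gives a Markov property for $\nn$. On $\{\bT>\bt\}$, given $\FF_\bt$, the image of the rest of the bead has law $\pr_{X_\bt,O_\bt,Y_\bt}$, conditioned on no return and stopped at the first contact.

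Define $\nu_\bt=(N_\bt/\pi_\bt)\one_{\{\bT>\bt\}}\,\nn$ on $\FF_\bt$. Let $\bt'\ge\bt$, and let $\Xi\ge0$ be $\FF_{\bt'}$-measurable. On $\{\bT>\bt\}$, the Markov property and (G1) give
\begin{align*}
\nn\Big[\Xi\,\frac{N_{\bt'}}{\pi_{\bt'}};\,\bT>\bt'\,\Big|\,\FF_\bt\Big]
&=\frac1{\pi_\bt}\,\ev_{X_\bt,O_\bt,Y_\bt}\big[\Xi N_{\bt'};\ \text{no new contact}\le\bt'\big]\\
&=\frac{N_\bt}{\pi_\bt}\,\ev^*_{X_\bt,O_\bt,Y_\bt}[\Xi].
\end{align*}
On the right the curves are attached to the given past by $g_\bt^{-1}$. So the $\nu_\bt$ are consistent, and they define a measure on infinite pairs that is $w^*$-Markov at every $\bt>0$. By Lemma \ref{l.markov} this measure is $c_1\pr^*$, provided that its total mass $c_1=\Lambda\,\ev N_\tau$ is finite.

Let $a'$ be the capacity at the start of the chosen bead. By the Poisson property, $N_\tau$ is independent of $a'$. On the event $\{a'\le1\}$, which has positive probability, $a_\tau\le1+2s+2t$ and so $\tau$ is bounded. Hence $\ev N_\tau<\infty$ by \eqref{mom}.
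\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ppp}]
The Poisson property was shown in Section \ref{s.local}. The weight in (i) equals $H_{0,T}$. Put $\phi_T=g_{s,T}\circ g_{0,T}^{-1}$. By (G2), for $\FF_\bt$-measurable $\Xi\ge0$,
$$
\mm[\Xi;\,\bT>\bt]=\ev^*\Big[\Xi\int_t^\infty H_{s,T}\,\phi_T'(Y_{0,T})^2\,dT\Big].
$$
By the usual rule for the change of capacity under a conformal map, $\phi_T'(Y_{0,T})^2dT$ is the increment of the clock $a_{s,T}/2$. The Markov property at $\bt$ and Lemma \ref{l.pi} show that the right side equals $c_0^{-1}\ev^*[\Xi\,\pi_\bt/N_\bt]$.

By Lemma \ref{l.entr}, the measures $\nn$ and $c_0c_1\mm$ agree on the sets $E\cap\{\bT>\bt\}$ with $\bt>0$ and $E\in\FF_\bt$. These sets have finite measure, are closed under intersection, and generate the $\sigma$-field. So $\nn=c_0c_1\mm$.
\end{proof}

\section{Properties of Brownian beads}\label{s.bm}

For a path $\omega$, let $\rad\omega=\sup|\omega|$, and let $\tau_r$ be the first time at which $|\omega|=r$. Let $B_{\to\lambda}$ be $B$ stopped at inverse local time $\lambda$. If $\omega$ has conformal shift $f_\omega$, then $\omega\circ\beta$ denotes $\omega$ followed by $f_\omega^{-1}(\beta)$. Recall that $|f_\omega(z)-z|\le5\rad\omega$.

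Besides the Poisson decomposition and its index, we use these results of \citet[Sections 2, 5 and 6]{virag}.
\begin{itemize}
\item The path $B$ avoids a hull $A$ with probability $\Phi_A'(0)$, and given this event $\Phi_A(B)$ has law $\BE$.
\item At a stopping time of the bead process, the shifted future has law $\BE$ and is independent of the past.
\item Beads have finite duration, and $\BB(rE)=\BB(E)/r$ for a set $E$ of paths.
\item Under $\BB$, given the path up to $\tau_r<\infty$, the bead continues as an excursion to $\infty$ conditioned to hit a certain compact part of its past, and ends at the next cuttime.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{c.bm}]
Every cuttime of $B$ gives a contact of its boundary curves, with the same $a$ and $W$. For the converse, let $\ell(\beta)$ be the amount of contact local time inside a Brownian bead. It is found by counting gaps, so it is a function of the shifted bead. By Theorem \ref{t.law} with $\alpha=1/2$ we have $\ell(r\beta)=r\ell(\beta)$. Thus $\BB(\ell>x)=c/x$ for some $c\in[0,\infty]$. If $c>0$, the sum of $\ell$ over the beads of $B_{\to1}$ would diverge, whereas the contact local time of $B_{\to1}$ is finite. So $c=0$. As $\mathcal R$ is the support of its local time, no bead has a contact in its interior.

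Theorems \ref{t.ppp} and \ref{t.law} therefore apply to the cutpoints. Here $b=1+iy$ with $y=\theta\sqrt{3/(8q)}$, and
$$|\Gamma(\tfrac32+iy)|^2/|\Gamma(1+iy)|^2=(\tfrac14+y^2)\tanh(\pi y)/y. \qedhere$$
\end{proof}

The same argument, with the index $2-\kappa'/4$, identifies the contacts with the cuttimes in Dub\'edat's decomposition.

For a compact neighborhood $U$ of $0$ in $\overline\HH$, let $\zeta_U=\inf\{\lambda:B_{\to\lambda}\not\subset U\}$. Write $\zeta_r$ when $U$ is the half disk of radius $r$. Then $\ev\zeta_r=c_2r$ with $0<c_2<\infty$, since $a(\lambda)\le r^2$ before $\zeta_r$. If $\Xi\ge0$ vanishes on paths contained in $U$, the compensation formula gives
\begin{equation}\label{comp}
\ev\,\Xi(B_{\to\zeta_U})=\ev\int_0^{\zeta_U}d\lambda\int\Xi(B_{\to\lambda}\circ\beta)\,\BB(d\beta).
\end{equation}
Taking indicators of large radius, we get first that $\BB(\rad>1)<\infty$, and then that
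\begin{equation}\label{over}
\pr(\rad B_{\to\zeta_M}\ge r)\le CM/r .
\end{equation}

Let $p_A(\beta)$ be the probability that $\beta\circ B$ avoids $A$.

\begin{lemma}[Restriction for beads]\label{l.cov}
For every hull $A$ and every measurable $\Xi\ge0$,
\begin{equation}\label{cov}
\BB\big[p_A(\beta)\,\Xi(\Phi_A(\beta))\big]=\Phi_A'(0)^2\,\BB[\Xi].
\end{equation}
If $\Xi$ is integrable, then
\begin{equation}\label{mix}
\BB[\Xi;\ \beta\text{ avoids }\eps A]\to\Phi_A'(0)^2\,\BB[\Xi]\qquad\text{as }\eps\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Brownian time can be read off the unparameterized curve. So in both claims we may assume that $\Xi$ is bounded, vanishes on paths of small radius, and is uniformly continuous for the uniform distance modulo reparameterization.

Let $U$ be the half disk of a small radius $\delta$. The restriction property of $B$ gives
$$
\ev\big[p_A(B_{\to\zeta_U})\,\Xi(\Phi_A(B_{\to\zeta_U}))\big]
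=\Phi_A'(0)\,\ev\,\Xi(B_{\to\zeta_{\Phi_A(U)}}).
$$
Divide by $c_2\delta$, apply \eqref{comp}, and let $\delta\to0$. The set $\Phi_A(U)$ lies between two half disks with radii asymptotic to $\Phi_A'(0)\delta$. So the right side tends to $\Phi_A'(0)^2\BB[\Xi]$. The left side tends to the left side of \eqref{cov}, provided that almost every $\beta\circ B$ either avoids $A$ or enters its interior. For all but countably many $\eps>0$, this proviso holds when $A$ is replaced by its filled closed $\eps$-neighborhood. Letting $\eps\to0$ along such values proves \eqref{cov}.

For \eqref{mix}, apply \eqref{cov} to $\eps A$. The map $\Phi_{\eps A}$ is within $C\eps$ of the identity. Also $p_{\eps A}(\beta)-\one_{\{\beta\text{ avoids }\eps A\}}\to0$, because the part of $\beta\circ B$ after $\beta$ has positive distance from $0$.
\end{proof}

Formula \eqref{mix} extends to any compact $A\not\ni0$ with $A\cup\RR$ connected. If $A$ separates $0$ from $\infty$ we set $\Phi_A'(0)=0$, and otherwise we fill it in.

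We next estimate how long it takes to find a cuttime after a given past. Let $\gamma$ be a path in $\HH$ from $0$, of duration $t_0\ge0$, and let $K\subset\gamma$ be compact. Let $Z$ be $\gamma$ followed by an excursion to $\infty$ conditioned to hit $K$, an event that we assume has positive probability. The choice $K=\gamma$ means no conditioning, and $t_0=0$ gives $Z=B$. Let $\omega$ be $Z$ stopped at its first cuttime after $t_0$.

Call a cuttime {\bf $\varrho$-good} if from that time on the modulus of the path exceeds $\varrho$. Let $G_r$ be the event that $Z$ has no $1$-good time before $\tau_r$. Let $R$ be the radius of $Z$ up to its last visit to the closed unit disk.

\begin{lemma}\label{l.tail}
There is an absolute constant $C$ such that if $\rad\gamma\le1$ and $r,M\ge1$, then
$$
\pr(R\ge M)\le C/M^2,\qquad \pr(G_r,\ R\ge M)\le C/(Mr).
$$
In particular $\pr(\rad\omega>r)\le C/r$. The expected time that $\omega$ lives between $t_0$ and $\tau_r$ is at most $Cr$.
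\end{lemma}

\begin{proof}
The excursion is the image of Brownian motion in $\RR\times\RR^3$ under $(x,y)\mapsto x+i|y|$. Its probability of hitting $K$ is therefore the Newtonian potential of a measure on the unit ball. At a point of modulus $M\ge2$, this potential is at most $C/M^2$ times its value at any point of the ball.

For $M>1$, let $\theta_M$ be the first time at which $Z$ is in the closed unit disk and its continuation of $\gamma$ has both hit $K$ and reached modulus $M$. Considering the two possible orders of these events gives $\pr(R\ge M)=\pr(\theta_M<\infty)\le C/M^2$. Let $\theta_1$ be the time at which the continuation hits $K$.

Let $F(r)$ be the probability of $G_r$ for $Z=B$, with $F=1$ on $(0,1]$. The $\varrho$-good times depend only on the path after $\tau_\varrho$. By Harnack's inequality in $\RR^4$, an excursion started in the closed unit disk has no $2M$-good time before $\tau_r$ with probability at most $CF(r/2M)$. After $\theta_M$ the path $Z$ is such an excursion. If $R<2M$, its $2M$-good times are $1$-good for $Z$. Hence
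\begin{equation}\label{rec}
\pr(G_r,\ M\le R<2M)\le CM^{-2}F(r/2M).
\end{equation}
For $Z=B$, on $\{R<M\}$ the end of $B_{\to\zeta_M}$ is $1$-good. So by \eqref{over} and \eqref{rec},
$$
F(r)\le\frac{CM}r+C\sum_{j\ge0}(2^jM)^{-2}F\big(r/(2^{j+1}M)\big).
$$
The finite number $F^*=\sup_{r\le r_0}rF(r)$ thus satisfies $F^*\le CM+C'F^*/M$. Fixing $M$ large bounds $F^*$ uniformly in $r_0$, so $F(r)\le C/r$. Summing \eqref{rec} over dyadic scales gives the second estimate.

For the last claim, condition on $Z$ up to $\tau_\varrho$, where $\varrho\ge2$, and on the event that $Z$ has no cuttime in $(t_0,\tau_\varrho)$. This event says that the future hits $Z[0,g]$, where $g$ is the infimum of the cuttimes of $Z[0,\tau_\varrho]$ in that interval, if there are any. Since $K\subset Z[0,g]$, the future is an excursion conditioned to hit at most one compact set. By \citet{cm}, a conditioned Brownian motion in a planar domain has expected lifetime at most a constant times the area. Applied before and after the hit, this bounds the conditional mean of $\tau_{2\varrho}-\tau_\varrho$ by $C\varrho^2$. Likewise $\ev(\tau_2-t_0)\le C$. The conditioning event has probability at most $C/\varrho$, and we sum over dyadic $\varrho\le r$.
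\end{proof}

The last argument also applies under $\BB$, by the Markov property of beads. Summing over dyadic $\varrho<1$ gives
\begin{equation}\label{life}
\BB[\min(\tau_1,\text{duration})]<\infty .
\end{equation}
So each of the three sizes satisfies $\BB(\size>r)=c_\size/r$ with $0<c_\size<\infty$. Moreover, Lemma \ref{l.tail}, Markov's inequality and scaling give, for all $\gamma$, $K$ and $r$,
\begin{equation}\label{dom}
r\,\pr(\size(\omega)>r)\le C(\rad\gamma+\sqrt{t_0}).
\end{equation}

\section{The infinite bead}\label{s.inf}

If $\omega$ is large, then it ends with a single large bead. Whether this bead destroys all earlier cuttimes depends only on whether it hits a certain small set, and \eqref{mix} gives the probability of that.

\begin{proposition}\label{p.lim}
There is a finite number $h(\gamma,K)$, independent of $\size$, such that $r\,\pr(\size(\omega)>r)\to c_\size\,h(\gamma,K)$ as $r\to\infty$.
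\end{proposition}

\begin{proof}
By scaling assume that $\rad\gamma<1$. Fix $\eps<1$, and let $\Xi$ be the indicator of one of three events: the radius exceeds $1$; the imaginary part exceeds $1$; the path lives longer than $x$ after $\tau_\eps$. In the third case we exclude countably many values of $\eps$ and then of $x$. This ensures that for almost every bead, $\varrho\mapsto\tau_\varrho$ is continuous at $\eps$ and the time lived after $\tau_\eps$ differs from $x$. We first show that
\begin{equation}\label{lim}
r\,\ev\,\Xi(\omega/r)\to h(\gamma,K)\,\BB[\Xi].
\end{equation}

Cut $Z$ at its last visit to the closed unit disk. The first part $\gamma'$ has radius $R$ and includes the hit of $K$. By the last-exit decomposition, the second part is $\varphi(B)$, where $B$ has law $\BE$ and is independent of $\gamma'$. Here $\varphi$ maps $\HH$ onto the complement of the closed half disk, takes $0$ to the end of $\gamma'$, and satisfies $|\varphi(z)-z|\le5$.

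Every $(R+5)$-good time of $B$ gives a cuttime of $Z$. So Lemma \ref{l.tail}, applied to $B/(R+5)$, shows that $r\,\ev[\Xi(\omega/r)\mid\gamma']\le CR/\eps$. Since $\ev R<\infty$, it suffices to find the limit for fixed $\gamma'$.

Let $M>R+5$, and let $E_M$ be the event that $\omega$ ends where $\varphi(B_{\to\zeta_M})$ ends. If $r$ is large, $\Xi(\omega/r)\ne0$ and $E_M$ fails, then $B$ returns to modulus $R+5$ after $\tau_M$. By Lemma \ref{l.tail},
\begin{equation}\label{trunc}
\limsup_{r\to\infty}\ r\,\ev[\Xi(\omega/r);\,E_M^c\mid\gamma']\le CR^2/(\eps M).
\end{equation}

Let $\omega_\lambda$ be $\gamma'$ followed by $\varphi(B_{\to\lambda})$, and put $\psi_\lambda=\varphi\circ f_{B_{\to\lambda}}^{-1}$. For fixed $\lambda>0$ the end of $B_{\to\lambda}$ is almost surely a limit of earlier cuttimes. Also, the endpoint of $\omega_\lambda$ is almost surely not on $\gamma'$, since points are polar. Hence $\omega_\lambda$ has cuttimes strictly between $t_0$ and its end. Let $g$ be their infimum, and let $A_\lambda$ be the closure of
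$$\{z\in\HH:\psi_\lambda(z)\in\omega_\lambda[0,g]\}.$$
Then $A_\lambda$ is compact, $0\notin A_\lambda$, and $A_\lambda\cup\RR$ is connected. Write $\omega_\lambda^\beta$ for $\omega_\lambda$ followed by $\psi_\lambda(\beta)$. For a bead $\beta$, this path has no cuttime between $t_0$ and its end if and only if $\beta$ hits $A_\lambda$.

After reaching modulus $\eps r$, the path $Z$ returns to a fixed disk with probability $O(r^{-2})$. Up to this error, the path after the bead at $\zeta_M$ has no effect on $E_M\cap\{\Xi(\omega/r)\ne0\}$. The compensation formula and the scaling of $\BB$ now give
\begin{multline*}
r\,\ev[\Xi(\omega/r);\,E_M\mid\gamma']\\
=\ev\Big[\int_0^{\zeta_M}\BB\big[\Xi(\omega_\lambda^{r\beta}/r);\ \beta\text{ hits }A_\lambda/r\big]\,d\lambda\ \Big|\ \gamma'\Big]+O(1/r).
\end{multline*}
The maps $\psi_\lambda(rz)/r$ tend to the identity uniformly, and their derivatives tend to $1$ on compact subsets of $\HH$. So $\Xi(\omega_\lambda^{r\beta}/r)\to\Xi(\beta)$ for almost every $\beta$. For large $r$ these functions vanish when $\rad\beta<\eps/2$, uniformly in $\lambda<\zeta_M$. By dominated convergence and \eqref{mix}, the integrand tends boundedly to $(1-\Phi'_{A_\lambda}(0)^2)\,\BB[\Xi]$. Letting $M\to\infty$ and using \eqref{trunc} proves \eqref{lim}, with
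$$
h(\gamma,K)=\ev\int_0^\infty\big(1-\Phi_{A_\lambda}'(0)^2\big)\,d\lambda .
$$
This is finite by \eqref{dom}.

It remains to treat the duration. By Lemma \ref{l.tail}, for large $r$ the time that $\omega$ lives before $\tau_{\eps r}$ exceeds $\delta r^2$ with probability at most $C\eps/(\delta r)$. So \eqref{lim}, with $x$ slightly above $1$ and slightly below $1-\delta$, gives lower and upper bounds for $r\,\pr(\text{duration}>r^2)$. Both tend to $c_\size h(\gamma,K)$ as $\eps\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.inf}]
Let $\nu_r=\BB(\,\cdot\mid\size>r)$ and fix $\varrho$. We have $\nu_r(\tau_\varrho=\infty)\to0$; for the duration this uses \eqref{life}. On $\{\tau_\varrho<\infty\}$, consider the path $\gamma$ stopped at $\tau_\varrho$, and let $K$ be given by the Markov property of beads. The density of the law of $\gamma$ under $\nu_r$ with respect to its law under $\BB$ is
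$$r\,\pr(\size(\omega)>r)/c_\size .$$
By Proposition \ref{p.lim} it converges to $h(\gamma,K)$. By \eqref{dom} it is at most $C(\varrho+\sqrt{\tau_\varrho})$, which is integrable on $\{\tau_\varrho<\infty\}$ by \eqref{life}. This proves convergence in total variation to a probability measure that does not depend on $\size$. The limits are consistent in $\varrho$ and define $\BB^\infty$. Scaling takes $\nu_r$ to $\nu_{cr}$, so $\BB^\infty$ is scale invariant, and its paths have infinite duration.

From now on let $\size=\rad$. The Markov property at $\tau_1$ and Lemma \ref{l.tail} give, for all $r\ge1$,
\begin{equation}\label{ret}
\nu_r(\text{the path visits the closed unit disk after }\tau_M)\le C/M .
\end{equation}
This bound passes to the limit, so the limiting path tends to $\infty$. A bead has no cuttimes. So if its part up to $\tau_M$ has a cuttime in $(0,\tau_1]$, the event in \eqref{ret} must occur. Letting $r\to\infty$ and then $M\to\infty$, and using scaling, we see that the limiting path has no cuttimes.

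Finally, let $\Xi_0\ge0$ be a bounded function of the path up to $\tau_\varrho$. Apply \eqref{cov} to $\Xi=\Xi_0\one_{\{\rad>r\}}$ and divide by $\BB(\rad>r)$. The map $\Phi_A$ changes the radius by a bounded amount, which causes an error $O(1/r)$. As in the proof of \eqref{mix}, replacing $p_A$ by the indicator of avoiding $A$ causes an error that tends to $0$. By \eqref{ret}, this indicator is determined by the path up to $\tau_M$, up to an error $O(1/M)$. So we may pass to the limit, and
$$
\BB^\infty\big[\Xi_0(\Phi_A(\beta));\ \beta\text{ avoids }A\big]=\Phi_A'(0)^2\,\BB^\infty[\Xi_0]. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
Condition on $\gamma=B[0,1]$ and take $K=\gamma$. There is no cuttime in $(1,t)$ exactly when $\omega$ has duration at least $t$. By Proposition \ref{p.lim}, \eqref{dom} and dominated convergence,
$$r\,\pr(\size(\omega)>r)\to c_\size\,\ev h(\gamma,\gamma)<\infty$$
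for each size. It remains to show that $\ev h(\gamma,\gamma)>0$, and for this we may use the radius. By the compensation formula, with probability at least $c/r$ the bead at $\zeta_1$ starts before time $1$ and exceeds modulus $r$. Since $\pr(\rad\gamma>r)=o(1/r)$, it follows that $\liminf r\,\pr(\rad\omega>r)\ge c>0$.
\end{proof}

\subsection*{Open questions}

\begin{question}\rm
Theorem \ref{t.ppp} describes the outline of a Brownian bead, but not the path inside it. Is the conditional law of the path, given the outline, a conformal image of one fixed law?
\end{question}

\begin{question}\rm
What is the value of the constant in Theorem \ref{t.sharp}?
\end{question}

\end{document}
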